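# The sharp length bound for fair drafts on connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A picking order is universal for a graph $G$ on $n$ agents if it yields an allocation that is EFX along every edge, for every Borda profile. Anholcer, Bartkowiak, Bosek and Grytczuk proved that, if all components have at least three vertices, such an order has fewer than $17n+153\alpha(G)$ turns. We improve this to $7(n+\alpha(G))+O(1)$, and to $3(n+\alpha(G))+O(\sqrt n)$ for connected graphs. The latter bound is asymptotically attained for every value of $\alpha(G)/n$. The maximum length is $9n/2+O(\sqrt n)$ for paths and cycles, and exactly $4n-1$ for large stars. If $h$ goods may be removed instead of one, the sharp constant $3$ becomes $h(2h+1)$. We also prove the conjecture of the same authors on maximal drafts for complete graphs.

## 1. Introduction

The vertices of a graph $G$ are $n$ agents, and $\alpha=\alpha(G)$ is its independence number. Each agent ranks $m$ goods and values them additively at $m,m-1,\dots,1$. A word $W$ of length $m$ over the agents is a picking order: at each turn, the indicated agent takes her favourite remaining good.

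Let $h\ge1$. The word is **$h$-universal** for $G$ if, for every profile, no agent prefers a neighbour's bundle to her own after any $h$ goods are removed from that bundle. (A bundle with fewer than $h$ goods is removed entirely.) For $h=1$ we say **universal**. This is EFX [3] along the edges of $G$ [4]; general $h$ corresponds to EF$h$X [2]. Let $\mu_h(G)$ be the supremum of the lengths of $h$-universal words, and put $\mu=\mu_1$.

### Previous results

The problem was introduced by Anholcer, Bartkowiak, Bosek and Grytczuk [1]. They showed that $\mu(G)=\infty$ if $G$ has a component with at most two vertices, and that otherwise
$$2n\le\mu(G)<17n+153\alpha$$
[1, Proposition 4.2, Theorem 5.4]. They also determined all attainable lengths for complete graphs; in particular, $\mu(K_n)=2n$ for $n\ge5$. They remark, without a statement or proof, that comparing bundle sizes along three-vertex paths improves the constants and that their method extends to EF$h$X. To my knowledge, no better bound has appeared.

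They ask for the asymptotics of $\mu$ on paths, cycles and stars (Problem 8.1), for a proof of their conjecture on maximal drafts (Problem 8.2), and how large $h$ must be in terms of $m$ and $n$ (Problem 8.4).

### New results

Implied constants depend only on $h$ unless indicated otherwise.

**Theorem 1 (upper bound).** If $k\ge3$ and every component of $G$ has at least $k$ vertices, then
$$\mu_h(G)\le h\Big(2h+1+\frac{4h}{k-2}\Big)(n+\alpha)+O(k).$$
In particular, every connected graph with $n\ge3$ satisfies
$$\mu_h(G)\le h(2h+1)(n+\alpha)+O(\sqrt n).$$
Moreover, $\mu(G)\le12(n+\alpha)+113$ whenever all components have at least three vertices.

Thus $\mu(G)\le7(n+\alpha)+O(1)$ under the hypothesis of [1], and $\mu(G)\le3(n+\alpha)+O(\sqrt n)$ for connected graphs. The explicit bound is smaller than that of [1] for every graph to which they apply.

**Theorem 2 (sharpness).** Fix $h\ge1$.

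(a) Suppose $G$ is connected and contains an induced path on at least $4\sqrt{hn}+1$ vertices whose inner vertices have degree two in $G$. Then
$$\mu_h(G)=h(2h+1)(n+\alpha)+O(\sqrt n).$$

(b) Trees of maximum degree $n^{o(1)}$ satisfy $\mu_h(G)=(h(2h+1)+o(1))(n+\alpha)$.

(c) If $k\ge3$ and the $k$-vertex path $P_k$ is a component of $G$, then
$$\mu(G)\ge\Big(3+\frac{2(k+2)}{(k-2)(k+1)}\Big)(n+\alpha)-O_k(1).$$

By (a), every connected graph becomes extremal after a pendant path with $O(\sqrt n)$ vertices is attached. This changes $n$ and $\alpha$ by only $O(\sqrt n)$. So the bound for connected graphs is asymptotically sharp for every ratio $\alpha/n$, and the maximum of $\mu$ over connected $n$-vertex graphs is $6n+O(\sqrt n)$.

By (c), the term $4/(k-2)$ in Theorem 1 for $h=1$ is correct within a factor of two. We do not determine the best constant for fixed $k$. For $k=3$ it lies between $11/2$ and $7$.

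**Theorem 3 (paths, cycles and stars).** Both $\mu(P_n)$ and $\mu(C_n)$ equal $\frac92n+O(\sqrt n)$. For all sufficiently large $n$, $\mu(K_{1,n-1})=4n-1$.

**Theorem 4 (growing $h$).** Let all components of $G$ have at least three vertices. For every $h\ge1$, round robin is $h$-universal whenever $m\le h^2n/4$, and $\mu_h(G)\le602h^2n$. Hence, for $m\ge n$, the least $h\geq 1$ admitting an $h$-universal word of length $m$ is $\Theta(\sqrt{m/n})$, with absolute constants.

**Theorem 5 (Conjecture 4.4 of [1]).** Let $n\ge3$. Up to relabelling the agents:

- the universal words of length $2n$ for $K_n$ are exactly those whose second half is $n(n-1)\cdots1$ and whose first half is a permutation with each agent $a$ in a position at most $a+1$;
- the only universal word of length $2n-1$ for $K_n$ is $n\,1\,2\cdots(n-1)(n-1)\cdots2\,1$.

We build on the exact defect formula of [1]. Adding the two directions of an edge, examining the last turns, and comparing three connected agents are also ideas from [1]. The new ingredients are a monotone potential that counts unmatched goods, a proof that neighbouring bundle sizes differ by $O(1)$, and a construction from height functions.

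## 2. Unmatched goods

Fix $W$ and $h$. **We number the goods backwards:** good $x$ is the one taken at turn $m+1-x$. Thus higher goods are taken earlier.

For $A\subseteq[m]$, let $\Sigma(A)$ be the sum of its elements. Agent $i$ has bundle $X_i$, and we put $b_i=|X_i|$ and $F_i=\Sigma(X_i)$. The $\min(h,b_i)$ lowest goods of $X_i$ are *deleted* and form the set $D_i$. Her other goods are *retained*. Put
$$N_i(x)=|X_i\cap[1,x]|,\qquad R_i(x)=\max(N_i(x)-h,0),\qquad Y_{ij}=[m]\setminus(X_i\cup X_j).$$

An *arc* $i\to j$ is an ordered pair of neighbours. For an arc, scan $x=1,\dots,m$ with an initially empty queue. A retained good of $j$ joins the queue. A good of $i$ removes one element if the queue is nonempty; otherwise that good is *unmatched*.

Let $U_{ij}$ be the set of unmatched goods, let $z_{ij}(x)=|U_{ij}\cap[1,x]|$, and let $u_{ij}(x)$ be the queue length after step $x$. By induction,
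$$z_{ij}(x)=\max_{0\le s\le x}\big(N_i(s)-R_j(s)\big),\qquad u_{ij}(x)=R_j(x)-N_i(x)+z_{ij}(x).\tag{1}$$
In particular, $u_{ij}(m)$ is the largest excess of retained goods of $j$ over goods of $i$ in an interval $(s,m]$. So $u_{ij}(m)\le t$ if all but $t$ retained goods of $j$ can be mapped injectively to higher goods of $i$.

We use the following result.

**Exact defect formula** [1, Theorem 2.7 and Remark 2.8]. *The word $W$ is $h$-universal if and only if every arc $i\to j$ satisfies $\delta_{ij}\le0$, where*
$$\delta_{ij}=F_j-F_i-\Sigma(D_j)+\sum_{g\in Y_{ij}}u_{ij}(g).\tag{2}$$

(If $X_j$ is empty, then $\delta_{ij}=-F_i\le0$ automatically.)

**Lemma 6.** For every word and every arc,
$$\delta_{ij}=(m+1)u_{ij}(m)-\Sigma(U_{ij})-\sum_{x\in X_i\cup X_j}u_{ij}(x),\tag{3}$$
and $|U_{ij}|=u_{ij}(m)+b_i-R_j(m)$. In particular, $\delta_{ij}\le0$ if $u_{ij}(m)=0$.

*Proof.* The queue grows at the goods of $X_j\setminus D_j$ and shrinks at those of $X_i\setminus U_{ij}$. A change at $x$ affects $m+1-x$ of its values. Hence
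$$\sum_{x=1}^m u_{ij}(x)=(m+1)u_{ij}(m)-\big(F_j-\Sigma(D_j)\big)+\big(F_i-\Sigma(U_{ij})\big).$$
Substituting in (2) gives (3). The formula for $|U_{ij}|$ is (1) at $x=m$. ∎

The *potential* of an edge $ij$ is $\phi_{ij}=z_{ij}+z_{ji}$. It starts at $0$ and is nondecreasing. It increases only at goods of $X_i\cup X_j$, by at most one each time. For every interval $J=(s,t]\subseteq[1,x]$,
$$\big||X_i\cap J|-|X_j\cap J|\big|\le\phi_{ij}(x).\tag{4}$$
Indeed, (1) gives $N_i(t)-N_j(t)\le z_{ij}(x)$ and $N_j(s)-N_i(s)\le z_{ji}(x)$, and the same holds with $i$ and $j$ exchanged.

**Lemma 7.**

(a) If $N_i(\ell)\ge2h+1$, or if $N_i(\ell),N_j(\ell)\ge h+1$, then $\phi_{ij}(\ell)\ge2h+1$.

(b) Suppose $G$ has no isolated vertex and $m>h(n+\alpha)$. Then there are $\ell\le h(n+\alpha)+1$ and an edge $ij$ such that $\phi_{ij}(\ell)\ge2h+1$ and $N_v(\ell)\le2h+1$ for all agents $v$.

*Proof.* (a) Suppose first that both counts are at least $h+1$. By symmetry, assume that $N_j$ reaches $h+1$ later than $N_i$, at the good $x$. Put $t=N_i(x)\ge h+1$. Taking $s=x-1$ in (1) gives $z_{ij}(x)\ge t$. Taking $s=x$ gives $z_{ji}(x)\ge h+1-(t-h)$. The sum is at least $2h+1$.

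In the remaining case $N_j(\ell)\le h$, so $z_{ij}(\ell)\ge N_i(\ell)\ge2h+1$.

(b) If the hypothesis of (a) fails at $\ell$ for every arc, then all counts $N_v(\ell)$ are at most $2h$, and the agents with count above $h$ are independent. Thus $\ell=\sum_vN_v(\ell)\le h(n+\alpha)$. Now take the least $\ell$ at which the hypothesis holds for some arc. ∎

**Lemma 8.** Let $W$ be $h$-universal and let $ij$ be an edge. Write $Y=Y_{ij}$, $D=D_i\cup D_j$ and $\phi=\phi_{ij}$. Then
$$|F_i-F_j|\le hm,\tag{5}$$
$$\sum_{g\in Y}\phi(g)\le\sum_{x\in D}\big(|Y|+N_i(x)+N_j(x)\big)\le2hm.\tag{6}$$
If $\phi(\ell)\ge2h+1$, put $x^*=\max D$ and $\rho=N_i(x^*)+N_j(x^*)$. Then
$$|Y\cap(\ell,m]|\le2h(\ell+\rho).\tag{7}$$
If the component of $ij$ has at least three vertices, then
$$m(m+1)/2\le3\Sigma(Y)+3hm.\tag{8}$$

*Proof.* Inequality (5) follows from (2), since queue lengths are nonnegative.

By (1), $u_{ij}(g)+u_{ji}(g)=\phi(g)-|D\cap[1,g]|$. Adding (2) for the two directions therefore gives
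$$\sum_{g\in Y}\phi(g)\le\sum_{x\in D}\big(x+|Y\cap(x,m]|\big).$$
Each summand on the right equals $|Y|+N_i(x)+N_j(x)$, which is at most $m$. This proves (6).

With $y=|Y\cap(\ell,m]|$, inequality (6) gives $(2h+1)y\le2h(y+\ell+\rho)$. This is (7).

Finally, let $v$ be a third agent adjacent to $i$ or $j$. By (5), $F_i+F_j\le2F_v+3hm\le2\Sigma(Y)+3hm$. Adding $\Sigma(Y)$ gives (8). ∎

## 3. The upper bound

**Lemma 9 (balance).** Let $W$ be $h$-universal, and let $ij$ be an edge in a component with at least three vertices. Then
$$\sum_{x=1}^m\phi_{ij}(x)=O(m)\qquad\text{and}\qquad|b_i-b_j|=O(1).$$

*Proof.* Assume $m\ge1$. The edge lies in a three-vertex path, not necessarily induced. Call its vertices $1,2,3$, with $2$ in the middle. We prove the claim for both of its edges.

*Step 1: the potentials are $O(\sqrt m)$.* Let $t\ge0$ be least such that one of $Y_{12}\cap(t,m]$ and $Y_{23}\cap(t,m]$ has fewer than $\sqrt m$ elements. By symmetry, assume it is the first. If $t\ge1$, both $Y_{12}$ and $Y_{23}$ have at least $\sqrt m$ elements in $[t,m]$. So (6) and monotonicity give
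$$\phi_{12}(t),\ \phi_{23}(t)\le2h\sqrt m.$$
This also holds if $t=0$.

For each agent $v$,
$$\Sigma(X_v\cap[1,t])=\sum_{s=0}^{t-1}|X_v\cap(s,t]|.$$
By (4), these sums for $v=1,2,3$ differ by $O(m^{3/2})$. By (5), the three sums $\Sigma(X_v\cap(t,m])$ also differ by $O(m^{3/2})$.

The set $Y_{12}\cap(t,m]$ has sum at most $m^{3/2}$ and contains $X_3\cap(t,m]$. Hence all goods of $(t,m]$ together have sum $O(m^{3/2})$. This sum is at least $m(m-t)/2$, so $m-t=O(\sqrt m)$. Potentials grow by at most one per step, and therefore
$$K:=\max(\phi_{12}(m),\phi_{23}(m))=O(\sqrt m).$$

*Step 2: their averages are bounded.* For every interval $J=(s,m]$, inequality (4) gives $|X_2\cap J|\le|X_3\cap J|+K$ and $|X_1\cap J|\le|X_3\cap J|+2K$. Since $X_3\subseteq Y_{12}$,
$$|J|\le3|Y_{12}\cap J|+3K.$$
The function $\phi_{12}$ is a sum of at most $K$ indicator functions of such intervals. Summing over them and using (6),
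$$\sum_{x=1}^m\phi_{12}(x)\le3\sum_{g\in Y_{12}}\phi_{12}(g)+3K^2=O(m).$$
The same argument applies to $\phi_{23}$.

*Step 3: bundle sizes.* We have $(m+1)b_v=F_v+\sum_{x=1}^mN_v(x)$. By (4) and (5),
$$(m+1)|b_i-b_j|\le hm+\sum_{x=1}^m\phi_{ij}(x)=O(m).\qquad∎$$

### Proof of Theorem 1: the asymptotic bounds

Let $W$ be $h$-universal. We may assume $m\ge2h(n+\alpha)+2$. Take $\ell$ and $ij$ from Lemma 7(b), and $x^*,\rho$ from Lemma 8. Put $q=b_i+b_j$ and $M=m-\ell\ge m/2$. By (7),
$$M\le2h\ell+q+2h\rho.\tag{9}$$
We claim that
$$q+2h\rho\le 2M/k+O(k).\tag{10}$$
If $(2h+1)q\le2M/k$, this follows from $\rho\le q$. Otherwise $m/q=O(k)$, and we bound $\rho$ and $q$ separately.

By symmetry, let $x^*\in D_j$. Then $N_j(x^*)\le h$ and $z_{ij}(x^*)\ge N_i(x^*)$, so $\rho\le\phi_{ij}(x^*)+h$. The interval $[x^*,m]$ contains at least $\max(1,b_j-h+1)\ge b_j/h$ goods. Monotonicity and Lemma 9 give $\phi_{ij}(x^*)=O(m/b_j)$. Since $b_j\ge1$, Lemma 9 also gives $q=O(b_j)$. Thus $\rho=O(m/q)=O(k)$.

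Next choose a connected set of $k$ agents containing $i$ and $j$. By Lemma 9, each of them has at least $q/2-O(k)$ goods. By the choice of $\ell$, each has at most $2h+1$ goods in $[1,\ell]$. Hence $M\ge k(q/2-O(k))$, that is, $q\le2M/k+O(k)$. This proves (10).

Now (9) and (10) give $(1-2/k)M\le2h\ell+O(k)$. As $1-2/k\ge1/3$,
$$m=\ell+M\le\Big(2h+1+\frac{4h}{k-2}\Big)\ell+O(k).$$
Substituting $\ell\le h(n+\alpha)+1$ proves the first bound. For connected $G$, take $k=\max(3,\lceil\sqrt n\rceil)$.

### Proof of Theorem 1: the explicit bound

Let $h=1$ and assume $m>12(n+\alpha)$. Take $\ell$ and $ij$ as above, with $x^*=\min X_j$. Note that $\ell\ge3$ and $m\ge2\ell$. Write $Y=Y_{ij}$, $\phi=\phi_{ij}$ and $y=|Y\cap(\ell,m]|$.

If $y=0$, put $r=0$. Otherwise let $g=\max Y$, let $J=\{x:g<x<x^*\}$, and put $r=|J|$. The interval $J$ may be empty, and all its goods belong to $i$. By (1), $N_i(x^*)\le\phi(g)+r$. Also $|Y|\le y+\ell-3$, because $\phi(\ell)\ge3$. So (6) gives
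$$3(y-1)+\phi(g)\le2|Y|+2+N_i(x^*)\le2(y+\ell-3)+2+\phi(g)+r.$$
In either case, $y\le2\ell-1+r$.

The goods of $Y\cap[1,\ell]$ have sum at most $\ell(\ell+1)/2\le(2\ell-1)(\ell-1)$. Any $2\ell-1$ or fewer goods have sum at most $(2\ell-1)m-(2\ell-1)(\ell-1)$. At most $r$ further goods of $Y$ remain, and each is lower than every good of $J$. Hence
$$\Sigma(Y)\le(2\ell-1)m+\min(rm,F_i).\tag{11}$$

If $r\le17$, then (8) and (11) give $m\le12\ell+101$.

Suppose $r\ge18$, and let $v$ be a third agent adjacent to $i$ or $j$.

- If $v$ is adjacent to $j$, then $\phi_{vj}\ge b_v$ on $J\subseteq Y_{vj}$. So (6) gives $rb_v\le2m$.
- If $v$ is adjacent to $i$, then (4) applied to $J$ shows that $\phi_{vi}\ge r$ on $X_j\subseteq Y_{vi}$. So (6) gives $rb_j\le2m$.

Thus $F_v$ or $F_j$ is at most $m^2/9$. By (5), $F_i,F_j\le m^2/9+2m$. Now (11) gives
$$m(m+1)/2\le(2\ell-1)m+2F_i+F_j\le(2\ell+5)m+m^2/3,$$
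so $m\le12\ell+27$.

In both cases $m\le12(n+\alpha)+113$. ∎

## 4. Long universal words

For a graph $H$, define its *tail word* as follows. Choose a maximum independent set $I$. First the agents outside $I$ pick $h$ times each, and then the agents of $I$ pick $2h$ times each. The length is $h(|H|+\alpha(H))$. For $h=1$ this is the word of [1, Proposition 4.1].

Suppose that a word consists of picks by agents of a set $S$, followed by the tail word of $G-S$, and that every agent of $S$ picks at least $h$ times. Then every arc $i\to j$ with $j\notin S$ has $u_{ij}(m)=0$. Indeed, either $j$ has no retained goods, or $j\in I$ and $i$ has at least $h$ goods above all goods of $j$. So only arcs into $S$ need to be checked.

A *height function* on $S\subseteq V(G)$ is a map $f:S\to\{1,2,\dots\}$ such that

- $|f(v)-f(w)|=1$ for every edge $vw$ inside $S$;
- $f(v)=1$ whenever $v$ has a neighbour outside $S$.

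Write $\|f\|=\sum_{v\in S}f(v)$.

**Lemma 10.** Let $f$ be a height function on $S$, and put $\ell=h(n-|S|+\alpha(G-S))$. If $\|f\|\le2\ell$, then there is an $h$-universal word of length $\ell+h\|f\|$.

*Proof.* Fix an order of $S$ by nondecreasing height. In round $r=1,2,\dots$, the agents $v\in S$ with $hf(v)\ge r$ pick once each, in this order. Then append the tail word of $G-S$. The length is $m=\ell+h\|f\|\le(2h+1)\ell$, and all goods of agents in $S$ exceed $\ell$.

Consider an arc $i\to j$ with $j\in S$. If $f(j)=1$, then $j$ has no retained goods. Otherwise $i\in S$, and there are two cases.

If $f(i)=f(j)-1$, the retained goods of $j$ are taken in rounds $1,\dots,b_i$. In each of these rounds $i$ picks before $j$. So $u_{ij}(m)=0$.

If $f(i)=f(j)+1$, map each good of $j$, except her first pick, to the good taken by $i$ in the preceding round. This shows $u_{ij}(m)\le1$. If $u_{ij}(m)=1$, then
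$$|U_{ij}|=1+b_i-(b_j-h)=2h+1,$$
and so $\Sigma(U_{ij})\ge(2h+1)(\ell+1)\ge m+1$.

In all cases, (3) gives $\delta_{ij}\le0$. ∎

**Corollary 11.** If $|S|\le n/2$ and $S$ has a height function with $\|f\|\ge4hn$, then
$$\mu_h(G)\ge h(2h+1)(n+\alpha-2|S|)-h.$$

*Proof.* With $\ell$ as in Lemma 10, we have $2|S|\le2\ell\le4hn$. While $\|f\|>2\ell$, the maximum of $f$ is at least $3$; lower $f$ by two at one vertex attaining it. All neighbours of that vertex lie in $S$ and were one lower, so the result is again a height function.

The process ends with $\|f\|\in\{2\ell-1,2\ell\}$. Lemma 10 gives a word of length at least $(2h+1)\ell-h$. Finally, $\ell\ge h(n+\alpha-2|S|)$. ∎

### Proof of Theorem 2

We may assume that $n$ is large. The upper bounds in (a) and (b) come from Theorem 1.

(a) Put $t=\lceil2\sqrt{hn}\rceil$. Let $S$ consist of $2t-1$ consecutive vertices of the given path, with heights $1,2,\dots,t,\dots,2,1$. Then $\|f\|=t^2\ge4hn$. Apply Corollary 11.

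(b) Fix $0<\varepsilon<1/4$ and root the tree. Let $v$ be a deepest vertex whose subtree has at least $\varepsilon n$ vertices. Starting from $S=\{v\}$, add the subtrees of children of $v$ until $|S|\ge\varepsilon n$. Then $|S|\le2\varepsilon n$, and only $v$ can have neighbours outside $S$. So $f(w)=1+\operatorname{dist}(v,w)$ is a height function.

For each fixed $d$, only $n^{o(1)}$ vertices are within distance $d$ of $v$. Hence $\|f\|/n\to\infty$. Apply Corollary 11 and let $\varepsilon\to0$.

(c) Here $h=1$. Let $H$ be the rest of the graph, and put
$$\ell=|H|+\alpha(H)\ge n+\alpha-2k,\qquad t=\Big\lfloor\frac{2\ell-k}{(k-2)(k+1)}\Big\rfloor\ge1.$$
Let $A$ and $B$ be words listing the two colour classes of $P_k$. Use the word
$$(BA)^t(AB)^{(k-1)t}B,$$
followed by the tail word of $H$. Its length is $m=\ell+k^2t+|B|$. For adjacent $i\in B$ and $j\in A$, the owners of $X_i\cup X_j$, read from the lowest good upwards, form the word
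$$i\,(ij)^{(k-1)t}(ji)^t.$$

For $j\to i$, the final queue length is $1$ and the last sum in (3) is $kt$. There is one unmatched good. It is taken within the first $kt$ turns, so it is at least $m+1-kt$. Hence $\delta_{ji}\le0$.

For $i\to j$, the final queue length is $1$, and the three lowest goods of $i$ are unmatched. The last sum in (3) is $((k-1)t-1)+3t$. Hence
$$\delta_{ij}\le m+1-3(\ell+1)-(k+2)t+1\le(k-2)(k+1)t+k-2\ell\le0.$$

So the word is universal, and
$$m\ge\Big(1+\frac{2k^2}{(k-2)(k+1)}\Big)\ell-O_k(1),$$
which is the claimed bound. ∎

## 5. Paths, cycles and stars

We prove Theorem 3. Paths and cycles have $\alpha=n/2+O(1)$, so Theorem 2(a) settles them. It remains to treat the star. Let $c$ be its centre, and let $h=1$.

**Construction.** Put $s=n-1$ and $m=4s+3=4n-1$. Give the centre the goods $3s+1$, $3s+2$ and $m$. Give leaf $a\in[s]$ the goods
$$a,\qquad s+a,\qquad 3s+1-a,\qquad 3s+2+a.$$
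Then $u_{ca}(m)=0$. For $a\to c$, the three lowest goods of $a$ are unmatched, and (3) gives
$$\delta_{ac}=(4s+4)-(4s+1+a)-2=1-a\le0.$$
So the word is universal.

**Upper bound.** Suppose that universal words with $m\ge4n$ exist for arbitrarily large $n$. We work along such a sequence, with $n$ large. Theorem 1 gives $m=O(n)$. By Lemma 9, all bundle sizes differ by $O(1)$, so they are all $O(1)$. Hence the last sum in (3) is $O(1)$.

Call $\gamma(x)=1-x/m$ the *cost* of good $x$. Since $u_{ij}(m)\ge|U_{ij}|-(b_i-b_j+1)$, formula (3) gives, uniformly over all arcs,
$$\sum_{x\in U_{ij}}\gamma(x)\le b_i-b_j+1+o(1).\tag{12}$$
Thus neighbouring bundle sizes differ by at most one. Put $b=b_c$. Then $m\le(b+1)n-1$, so $b\ge4$. A leaf has *type* $\tau\in\{0,1,2\}$ if it has $b-1+\tau$ goods.

Let $p$ be the second lowest good of the centre. Passing to a subsequence, assume $p/m\to\eta\in[0,1]$. Call a good *low* if it belongs to a leaf and is less than $p$. The low goods are all but one of $1,\dots,p-1$, so their total cost is $(\eta-\eta^2/2+o(1))m$.

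Every low good is unmatched in the arc from its owner to $c$. By (12), the low goods of a leaf of type $\tau$ cost at most $\tau+o(1)$ in total.

*Step 1: $\eta<4/7$.* We have $\tau\le\frac25(b-1+\tau)$. Summing over the leaves gives $\eta-\eta^2/2\le2/5$. The left side is increasing on $[0,1]$ and equals $20/49>2/5$ at $4/7$. So $\eta<4/7$, and every good up to $p$ costs more than $3/7$.

It follows that leaves of type $0$ have no low goods. It also follows that a leaf $a$ of type $2$ has at least three low goods. Otherwise (1) gives $z_{ca}(p)\ge1$, contradicting (12) for $c\to a$.

*Step 2: $\eta<1/2$.* Sum $\gamma(x)-3/7$ over the low goods of one leaf. Up to $o(1)$, the result is at most $0$, $4/7$ and $5/7$ for types $0$, $1$ and $2$, respectively. In each case this is at most one seventh of the size of the leaf's bundle. Summing over the leaves gives
$$\tfrac47\eta-\tfrac12\eta^2\le\tfrac17.$$
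The left side is increasing on $[0,4/7]$ and equals $9/56>1/7$ at $1/2$. So $\eta<1/2$.

*Step 3: all leaves have type $0$.* Let $a$ have type $1$. If $a$ has two low goods, both are unmatched in $a\to c$. Otherwise the two lowest goods of $c$ are unmatched in $c\to a$. Either way, (12) gives $2(1-\eta)\le1+o(1)$, a contradiction.

Thus all low goods belong to leaves of type $2$. Each such leaf has at least three low goods, of total cost at most $2+o(1)$. If there are any low goods, their average cost is therefore at most $2/3+o(1)$. But they are all but one of $1,\dots,p-1$, so their average cost is $1-\eta/2+o(1)>3/4$. Hence there are no low goods. So $p=2$, and all leaves have type $0$.

*Step 4: the contradiction.* In each arc $c\to a$, the goods $1$ and $2$ are unmatched and cost $2-o(1)$, while the right side of (12) is $2+o(1)$. For $a\to c$, the right side is $o(1)$. So neither arc has any other unmatched good in $[1,m/2]$. As $2n\le m/2$, every edge has $\phi_{ca}(2n)=2$. This contradicts Lemma 7(b), because $n+\alpha+1=2n$. ∎

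## 6. Growing $h$

We prove Theorem 4.

**Round robin.** Let $m\le h^2n/4$. If $h=1$, nobody has a retained good, so assume $h\ge2$. Between two consecutive picks of $j$ there is a pick of $i$. Hence $u_{ij}(m)\le1$ and $b_i\ge b_j-1$.

If $u_{ij}(m)=1$, then $b_j>h$, and Lemma 6 gives $|U_{ij}|=1+b_i-b_j+h\ge h$. The goods of $i$ are spaced $n$ apart, so
$$\Sigma(U_{ij})\ge h+n\binom h2\ge m+1.$$
By (3), the word is $h$-universal.

**Upper bound.** Let $W$ be $h$-universal, put $\ell=20hn$, and assume $m\ge\ell$. Some agent $i$ has $N_i(\ell)\ge20h$. Let $j$ be a neighbour of $i$, and put $y=|Y_{ij}\cap(\ell,m]|$. By (8), $m\le6(y+\ell+h)$.

If $N_j(\ell)\le h$, then $\phi_{ij}(\ell)\ge20h$, and (6) gives $y\le m/10$. Hence $m\le15(\ell+h)$.

Otherwise all deleted goods of $i$ and $j$ lie in $[1,\ell]$, so $\rho\le\ell$. Lemma 7(a) and (7) give $y\le4h\ell$. Hence $m\le6(4h\ell+\ell+h)$.

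Since $n\ge3$, both bounds are at most $602h^2n$. ∎

## 7. Maximal drafts on complete graphs

We prove Theorem 5. The listed words are universal by [1, Propositions 4.2 and 4.3]. Conversely, let $W$ be universal for $K_n$, with $n\ge3$ and $m\in\{2n-1,2n\}$.

Some bundle has at least two goods, so no bundle is empty. By [1, Corollary 6.2(a)], an arc of a universal word with $b_j\ge b_i+2$ forces $m\le b_i(b_i+2)$. As $m\ge5$, the presence of a singleton forces all bundle sizes to be at most two. So all bundles are pairs if $m=2n$. If $m=2n-1$, there is one singleton and the other bundles are pairs.

If $b_j=2$ and $\max X_j>\max X_i$, then all goods of $i$ are unmatched and (3) gives $\delta_{ij}=m-F_i$. Therefore
$$F_i\ge m\quad\text{whenever the owner of a pair picks before the first turn of }i.\tag{13}$$

Let $m=2n$. The first picker owns good $m$, so by (13) every agent has $F_i\ge2n$. Two distinct goods of $[1,n]$ have sum less than $2n$. Hence each agent owns exactly one good of $[1,n]$. Relabel so that agent $a$ owns good $a$. Then the second half of $W$ is $n(n-1)\cdots1$. If the first turn of $a$ is $t_a$, then $F_a=a+2n+1-t_a\ge2n$, so $t_a\le a+1$.

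Let $m=2n-1$. By (13), the singleton is $\{m\}$. The pair containing $m-1$ has sum at least $m$, and by (13) so does every other pair. The $n-1$ pairs have total sum $(n-1)m$, so each has the form $\{a,m-a\}$. This is the stated word. ∎
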